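# Elastic-Degenerate String Matching with $k$ Mismatches or $k$ Edits in $O(nm^{\omega/2+\varepsilon}+N)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We search for a pattern of length $m$ in an elastic-degenerate string with $n$ segments and size $N$. For a constant number of mismatches, the best known running time was $\tilde O(nm^{1.5}+N)$. For a constant number of edits, it was $\tilde O(nm^2+N)$. We solve both problems deterministically and online in $O(nm^{\omega/2+\varepsilon}+N)$ time for every $\varepsilon>0$, where $\omega$ is the matrix multiplication exponent. The bound is new even for exact matching, where the best exponent of $m$ was $\omega-1$.

## 1. Introduction

An *elastic-degenerate string* is a sequence $T_1,\dots,T_n$ of nonempty finite sets of strings, called *segments*. Its size is $N=\sum_t N_t$, where $N_t=\sum_{S\in T_t}\max(1,|S|)$.

Let $P$ be a pattern of length $m$, and let $d$ be the Hamming distance or the edit distance. A *$k$-approximate occurrence of $P$ ends in segment $t$* if there are $S_1\in T_1,\dots,S_t\in T_t$ and a prefix $Y$ of $S_t$ such that some suffix of $S_1\cdots S_{t-1}Y$ is within distance $k$ of $P$. Elastic-degenerate string matching (EDSM) with $k$ mismatches, or with $k$ edits, asks for all such $t$. An algorithm is *online* if it answers for segment $t$ before reading segment $t+1$.

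### Previous results

Since $N$ is very large in applications, the usual goal is to minimize the dependence on $m$ while keeping the dependence on $N$ linear or nearly linear. Following earlier work [2, 3, 13], the best bounds of this form that we know of are these.

| Problem | Time | Source |
|---|---|---|
| exact matching | $\tilde O(nm^{\omega-1})+O(N)$ | Bernardini, Gawrychowski, Pisanti, Pissis, Rosone [4] |
| one mismatch | $\tilde O(nm^{1.5})+O(N)$ | Gawrychowski, Górkiewicz, Marciniak, Pissis, Pokorski [12] |
| $O(1)$ mismatches | $\tilde O(nm^{1.5}+N)$ | [12] |
| one edit | $O(nm^2+N)$ | Pissis, Radoszewski, Zuba [18] |
| $O(1)$ edits | $\tilde O(nm^2+N)$ | [18] |

There are also algorithms with polynomial dependence on $k$ [5, 18]. Their bounds contain the product of $m$ and the number of strings in the text, which can be $\Theta(mN)$.

### Our result

**Theorem 1.** For every $\varepsilon>0$ there is a constant $\gamma$ such that, for all $k\ge0$, EDSM with $k$ mismatches and EDSM with $k$ edits can be solved deterministically and online in time
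$$O\Big(\gamma^k\big(nm^{1+\varepsilon}(N/n)^{1-2/\omega}+N\big)\Big).$$
The running time is also
$$O\big(\gamma^k(nm^{\omega/2+\varepsilon}+N)\big).$$

For constant $k$, the bound $\omega<2.371339$ [1] gives time $O(nm^{1.186}+N)$. The recent bound $\omega\le 9/4$ [17] (see also [11]) gives $O(nm^{9/8+\varepsilon}+N)$. Our proof does not depend on the value of $\omega$.

For constant $k$, the theorem makes four improvements.

1. For mismatches, the exponent of $m$ drops from $1.5$ to $\omega/2+\varepsilon$. This improves both main theorems of [12].
2. For edits, the exponent drops from $2$ to $\omega/2+\varepsilon$.
3. The dependence on $N$ is linear, with no logarithmic factors. The bounds in the table achieve this only for $k\le1$.
4. For exact matching, the exponent drops from $\omega-1$ to $\omega/2+\varepsilon$. This is a strict improvement unless $\omega=2$. With $\omega\le9/4$, it is a drop from $1.25$ to $1.125+\varepsilon$.

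We do not claim that the exponent $\omega/2$ or the dependence on $k$ is optimal.

### Approach and credits

As in [2, 4, 12, 13], we process one segment at a time and extend the prefixes of $P$ matched so far. We show that every approximate match between a string $S$ of the segment and a fragment of $P$ can be routed, at no extra cost, through a fragment of one of a few *templates*. The triangle inequality then rules out false matches.

Section 4 processes one template by multiplying a batch of vectors by a sparse $q\times q$ matrix of polynomials. Using anchors and polynomial matrix products for EDSM is due to [4]. Our better exponent comes from the following observation. If the batch has at most $q$ vectors, the sparse product costs no more than reading the strings. Otherwise $q$ is at most about $\sqrt m$.

Section 5 builds templates for alignments that pass through designated positions, called anchors. It uses a pivot-based variant (cf. [20]) of the errata trees of Cole, Gottlieb and Lewenstein [10]. It combines a large branching factor, in the spirit of Tsur [19], with a half-cost wildcard as in [7].

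Section 6 chooses the anchors and shows that every remaining alignment can be routed through an exactly periodic template. Synchronizing positions [15] and the first breaks of a period were used as anchors for the Hamming distance in [8]. Related periodic structure appears in [9, 12]. Our argument treats both distances at once.

## 2. Preliminaries

The *positions* of a string $W$ are $0,\dots,|W|$. We write $W[i..j)$ for the fragment between positions $i$ and $j$, and $W[..j)$ and $W[i..)$ for prefixes and suffixes. The smallest period of $W$ is $\mathrm{per}(W)$. The length of the longest common prefix of $X$ and $Y$ is $\mathrm{lcp}(X,Y)$.

We use a word RAM with $\Omega(\log(m+N))$-bit words, and each letter fits in a word. If $k\ge\log_2m$, the standard dynamic program, with one column per text letter, takes $O(mN)=O(2^kN)$ time. We therefore assume $k<\log_2m$.

A deterministic dictionary on the letters of $P$ can be built in $O(m\log m)$ time and queried in constant time [14]. We use it to rename the letters of $P$ to integers in $[1..m]$ and all other letters to $0$. This preserves distances between text strings and fragments of $P$. From now on the alphabet is $\Sigma=[0..m]$.

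Fix a constant $\eta>0$ such that $1/\eta$ is an integer. Put
$$\kappa=k+1,\qquad \theta=1-2/\omega .$$
We write $O^*(f)$ for $2^{O(\kappa)}f$, where the hidden constant may depend on $\eta$. Every computed cost larger than $k$ is replaced by $\infty$.

### Distances

We add a letter $\star$ that does not occur in the input. Substituting $\star$ for another letter, or another letter for $\star$, costs $1/2$. Every other edit costs $1$. For the Hamming distance only substitutions are allowed, so strings of different lengths are at distance $\infty$.

Let $d(X,Y)$ be the minimum cost of an alignment of $X$ and $Y$. On strings over $\Sigma$ this is the original distance. It is symmetric and invariant under reversal, and it has the following standard properties.

* **(D1)** $d$ satisfies the triangle inequality, and $d(X,Y)\ge\big||X|-|Y|\big|$.
* **(D2)** $d(X_1X_2,Y)=\min_{Y=Y_1Y_2}\big(d(X_1,Y_1)+d(X_2,Y_2)\big)$.
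* **(D3)** $d(WX,WY)=d(X,Y)$.

The triangle inequality holds because all edit costs lie in $[1/2,1]$, so the costs themselves satisfy it. For (D3) with edits and a letter $a$, note that $d(aX,aY)$ is the minimum of $d(X,Y)$, $1+d(X,aY)$ and $1+d(aX,Y)$. By (D1), the first term is smallest.

For two strings of length $O(\lambda)$, banded dynamic programming finds all distances at most $k$ between their prefixes in $O(\kappa\lambda)$ time.

We view an alignment of $S$ with $P[x..y)$ as a monotone path of *points* $(i,j)$ from $(0,x)$ to $(|S|,y)$. Each step is a match or an edit. A fragment is *matched exactly* if its letters are consumed by consecutive match steps. By the pigeonhole principle:

* **(D4)** If an alignment of two strings over $\Sigma$ costs at most $k$, then among any $\kappa$ disjoint nonempty fragments of either string, at least one is matched exactly.

### Two tools

**Fact A (Kempa and Kociumaka [15]).** Let $R$ be a string over a polynomially bounded integer alphabet, and let $1\le\tau<|R|/2$. In deterministic $O(|R|)$ time one can compute a set $\mathsf{Sync}\subseteq[0..|R|-2\tau]$ of size $O(|R|/\tau)$ with two properties.

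* *Consistency.* If $R[i..i+2\tau)=R[j..j+2\tau)$, then $i\in\mathsf{Sync}$ if and only if $j\in\mathsf{Sync}$.
* *Density.* If $\mathrm{per}(R[i..i+3\tau-1))>\tau/3$, then $\mathsf{Sync}$ meets $[i..i+\tau)$.

**Fact B (see [6]).** Let $q,h\ge1$ with $qh=O(m)$. Two $q\times q$ matrices whose entries are polynomials of degree $O(h)$ with $0/1$ coefficients can be multiplied over $\mathbb Z[z]$ in $O(q^{\omega+\eta}h\,\mathrm{polylog}\,m)$ time.

For Fact B, recall that the exponents over $\mathbb Q$ and $\mathbb C$ coincide. Fix a recursive bilinear algorithm over $\mathbb Q$ that uses $O(q^{\omega+\eta})$ operations. Run it over $\mathbb F_p[z]$ with fast polynomial multiplication. Here $p=O(m)$ is a prime, found once by sieving, that exceeds the algorithm's denominators and all coefficients of the product.

## 3. Reduction to one segment

In the *extension problem* we are given $P$, an array $U[0..m]$ with entries in $\{0,\dots,k,\infty\}$, and a nonempty set $\mathcal S$ of strings of size $M=\sum_{S\in\mathcal S}\max(1,|S|)$. We must compute, for $0\le y\le m$,
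$$V[y]=\min\{\,U[x]+d(S,P[x..y)) : S\in\mathcal S,\ 0\le x\le y\,\}.$$

**Theorem 2.** The extension problem can be solved in $O^*(M+m^{1+5\eta}M^\theta)$ time.

*Proof of Theorem 1 from Theorem 2.* Let $U_t[y]$ be the least distance between $P[..y)$ and a suffix of some $S_1\cdots S_t$ with all $S_i\in T_i$. In particular, $U_0[y]$ is the distance between $P[..y)$ and the empty string.

By (D2), $U_t[y]$ is the smaller of two values:

* $V[y]$, computed for $U=U_{t-1}$ and $\mathcal S=T_t$;
* the least $d(Y,P[..y))$ over suffixes $Y$ of strings in $T_t$.

Likewise, an occurrence ends in segment $t$ exactly when at least one of the following holds:

* some fragment of a string in $T_t$ is within distance $k$ of $P$;
* $U_{t-1}[x]+d(Y,P[x..))\le k$ for some $x$ and some prefix $Y$ of a string in $T_t$.

Apart from $V$, these conditions involve only $O(\kappa N_t)$ pairs of fragments whose lengths differ by at most $k$. We preprocess $P$ and $T_t$ for longest-common-extension queries in $O(m+N_t)$ time. The distance of each pair, if at most $k$, can then be found in $O(\kappa^2)$ time [16].

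Segment $t$ therefore takes $O^*(N_t+m^{1+5\eta}N_t^\theta)$ time. By concavity, $\sum_tN_t^\theta\le n(N/n)^\theta$. Since $1-\theta=2/\omega$, the weighted AM–GM inequality also gives
$$m^{1+5\eta}(N/n)^\theta\le m^{(1+5\eta)\omega/2}+N/n .$$
Taking $\eta\le\varepsilon/8$ proves both bounds. ∎

It remains to prove Theorem 2. The empty string is handled directly in $O(\kappa m)$ time, and strings longer than $m+k$ are discarded. We split the rest into $O(\log m)$ classes by length and take the entrywise minimum of the answers.

**Setting for Sections 4–6.** All strings of $\mathcal S$ have length in $[\ell,2\ell)$, and their total length is $M\ge\ell$. Put
$$\lambda=2\ell+k=O(m).$$
Every string within distance $k$ of a member of $\mathcal S$ has length less than $\lambda$.

A *hit* is a triple $(S,x,y)$ with $S\in\mathcal S$ and $d(S,P[x..y))\le k$. A *marked string* is a pair $(S,i)$, where $S\in\mathcal S$ and $i$ is a position of $S$.

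## 4. Groups and their evaluation

A *group* $(G,q,C,D)$ consists of:

* a *template* $G$, which is a string over $\Sigma\cup\{\star\}$ whose letters are indexed by $[-\lambda..\lambda)$;
* an integer $q\in[1..\lambda]$ such that $q=\lambda$ or $q$ is a period of $G$;
* a nonempty set $C$ of positions of $P$;
* a nonempty set $D$ of marked strings.

For $u,v,u',v'\in[0..\lambda)$, write $(u,v)\sim(u',v')$ if $u\equiv u'\pmod q$ and $u+v=u'+v'$. In that case
$$G[-u..v)=G[-u'..v'). \tag{1}$$
Indeed, if $q=\lambda$ then the two pairs are equal. Otherwise (1) follows from periodicity.

A marked string $(S,i)\in D$ generates the *rule* $(u,v,e)$ whenever $u,v\in[0..\lambda)$ and
$$|u-i|\le k,\qquad |v-(|S|-i)|\le k,\qquad e=d(S,G[-u..v))\le k .$$
Each marked string generates at most $(2k+1)^2$ rules.

A *route from $x$ to $y$* consists of a position $c\in C\cap[x..y]$, a rule $(u,v,e)$, and a pair $(u',v')\sim(u,v)$. Its *cost* is
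$$d(P[x..c),G[-u'..0))+e+d(G[0..v'),P[c..y)).$$
If the rule comes from $S$, then (1), (D1) and (D2) give
$$\text{cost of the route}\ \ge\ d(S,P[x..y)). \tag{2}$$

A group *covers* the hit $(S,x,y)$ if it has a route from $x$ to $y$ of cost at most $d(S,P[x..y))$.

We keep one global output array, initially $\infty$. To *evaluate* a group is to lower each entry $y$ to the least value of $U[x]+\text{cost}$ over all $x$ and all routes from $x$ to $y$. By (2), evaluating groups that together cover all hits produces exactly $V$.

**Lemma 3.** Let $\alpha=\lambda|C|$ and $\beta=\lambda|D|$. A group can be evaluated in $O^*(\beta+m^{2\eta}\alpha\beta^\theta)$ time.

*Proof.* Banded dynamic programming finds all rules in $O^*(\beta)$ time. For $c\in C$ and $u',v'\in[0..\lambda)$, define
$$I_c[u']=\min_{x\le c}\big(U[x]+d(P[x..c),G[-u'..0))\big),$$
$$J_c[v']=\min\{\,I_c[u']+e : (u,v,e)\text{ is a rule and }(u',v')\sim(u,v)\,\}.$$
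Evaluation amounts to lowering entry $y$ to $\min_{v'}\big(J_c[v']+d(G[0..v'),P[c..y))\big)$ for each $c\in C$ and $y\ge c$. Only positions $x,y$ within $\lambda+k$ of $c$ matter. So banded dynamic programming computes all arrays $I_c$, and performs the final updates, in $O^*(\alpha)$ time. It remains to compute $J$ from $I$.

*Direct method.* Each pair $(u,v)$ is equivalent to at most $h=\lceil\lambda/q\rceil\le2\lambda/q$ pairs. Trying all of them, for every rule and every $c$, takes time
$$O^*(\alpha+|C||D|\lambda/q).$$
If $|C|\le q$, this is $O^*(\alpha+\beta)$ and we are done. Assume from now on that $|C|>q$. Since $q\le\lambda$, the direct method takes $O^*(\alpha+\alpha\beta/q^2)$ time.

*Algebraic method.* Do the following for each of the $O(\kappa^2)$ pairs $e_1,e_2\in\{0,\frac12,\dots,k\}$. Form a $|C|\times q$ matrix $F$ and a $q\times q$ matrix $E$ over $\mathbb Z[z]$. For $c\in C$ and $\rho,\sigma\in[0..q)$:

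* $F[c,\rho]$ is the sum of $z^{h-t}$ over all $t$ with $I_c[\rho+tq]=e_1$.
* $E[\rho,\sigma]$ is the sum of $z^s$ over all distinct $s$ for which some rule $(u,v,e_2)$ satisfies $u\equiv\rho$ and $v\equiv\sigma\pmod q$, and $u+v=\rho+\sigma+sq$.

All entries have $0/1$ coefficients and degree at most $2h$.

Let $v'=\sigma+t'q\in[0..\lambda)$. The coefficient of $z^{h+t'}$ in $(FE)[c,\sigma]$ is nonzero exactly when there are $\rho,t,s$ as above with $s=t+t'$. Writing $u'=\rho+tq$, this says that $I_c[u']=e_1$ and $(u',v')\sim(u,v)$ for some rule $(u,v,e_2)$. The products therefore determine $J$.

Because $|C|>q$, both matrices have $O(\alpha)$ coefficients, and they can be written down in $O^*(\alpha+\beta)$ time. Split $F$ into at most $2|C|/q$ square blocks, padding the last with zero rows. By Fact B, the multiplication takes time
$$O\big((|C|/q)\cdot q^{\omega+\eta}\cdot(\lambda/q)\,\mathrm{polylog}\,m\big)=O(m^{2\eta}\alpha q^{\omega-2}).$$

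Run the two methods in lockstep until one finishes. If $q\ge\beta^{1/\omega}$, then $\beta/q^2\le\beta^\theta$. Otherwise $q^{\omega-2}\le\beta^\theta$. In both cases the bound follows. ∎

The next two sections prove the following statement.

**Proposition 4.** In $O^*(M+m^{1+2\eta})$ time one can construct groups that cover all hits and satisfy
$$\sum\lambda|D|=O^*(M),\qquad \sum\lambda|C|=O^*(m^{1+2\eta}).$$

*Proof of Theorem 2 from Proposition 4.* Every group has $\beta=O^*(M)$. By Lemma 3, evaluating all groups takes $O^*(M+m^{1+4\eta}M^\theta)$ time. There are $O(\log m)$ length classes, and their sizes sum to at most the size of the input set. ∎

## 5. Hits that pass through anchors

For strings $X,Y$ at finite distance, say that $Z$ is *between* $X$ and $Y$ if
$$d(X,Z)+d(Z,Y)\le d(X,Y).$$

**Lemma 5.** Let $\mathcal A$ and $\mathcal B$ be indexed families of strings over $\Sigma$ of length at most $\lambda$, with $|\mathcal B|\le m+1$. In $O^*(m+\lambda|\mathcal A|+m^\eta\lambda|\mathcal B|)$ time one can compute a list of *clusters*. Each cluster consists of a *center* string over $\Sigma\cup\{\star\}$, a subfamily of $\mathcal A$, and a nonempty subfamily of $\mathcal B$. The list has two properties.

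* **(a)** Each member of $\mathcal A$ lies in $O^*(1)$ clusters. Each member of $\mathcal B$ lies in $O^*(m^\eta)$ clusters.
* **(b)** Let $A\in\mathcal A$, and let $Y$ be a prefix of $B\in\mathcal B$ with $d(A,Y)\le k$. Then some cluster contains both $A$ and $B$, and a prefix of its center is between $A$ and $Y$.

*Proof.* Put $g=(2k+1)/\eta$ and $w=\lceil(m+1)^{1/g}\rceil$. Then
$$w^{2k+1}\le2^{2k+1}(m+1)^\eta. \tag{3}$$

Given a string $H$, we define four *$H$-operations* on a string $W$. With $p=\mathrm{lcp}(W,H)$, they are:

* delete $W[p]$;
* insert $H[p]$ at position $p$;
* replace $W[p]$ by $H[p]$;
* replace $W[p]$ by $\star$.

An operation that refers to a nonexistent letter leaves $W$ unchanged. A modified string keeps its index, and membership in a cluster is recorded by index.

**The procedure.** We call $\mathrm{Split}(\mathcal A,\mathcal B,2k)$. A call $\mathrm{Split}(\mathcal A,\mathcal B,r)$ returns at once if either family is empty. Otherwise it sorts the two families together lexicographically, breaking ties arbitrarily. Every $\lceil|\mathcal B|/w\rceil$-th member of $\mathcal B$ in this order becomes a *pivot*.

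There are between $1$ and $w$ pivots. They cut the rest of the list into possibly empty *gaps*, each with fewer than $|\mathcal B|/w$ members of $\mathcal B$. For a pivot $H$, let $\mathcal A_H$ consist of the members of $\mathcal A$ in the two gaps adjacent to $H$. The call then does the following.

1. For each pivot $H$, it outputs the cluster with center $H$ and subfamilies $\mathcal A_H$ and $\mathcal B$.
2. For each gap, it makes a *gap call* on the members of $\mathcal A$ and $\mathcal B$ in that gap, with the same $r$.
3. If $r>0$, then for each pivot $H$ and each $H$-operation $f$, it makes two *edit calls*, $\mathrm{Split}(f(\mathcal A_H),\mathcal B,r-1)$ and $\mathrm{Split}(\mathcal A_H,f(\mathcal B),r-1)$.

**Property (a).** A path in the recursion tree has at most $2k$ edit calls. It has at most $g$ gap calls, because after $g$ of them $|\mathcal B|<(m+1)/w^g\le1$.

A member of $\mathcal A$ is passed to at most one gap call and $16$ edit calls. Hence it appears in at most $17^{g+2k+1}=O^*(1)$ calls. In each call it joins at most two clusters.

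A member of $\mathcal B$ is passed to at most one gap call and $8w$ edit calls. Hence it appears in at most $2^{g+2k+1}(8w)^{2k}$ calls. In each call it joins at most $w$ clusters. Now (a) follows from (3).

**Running time.** All strings have length at most $\lambda+2k=O(\lambda)$. We execute the recursion level by level. At each of the $O(\kappa)$ levels, we radix sort all strings together and distribute them stably to their calls. This takes $O(\lambda)$ time per string, plus $O(m)$ for the alphabet.

All other work takes $O(\lambda)$ time per appearance of a string in a call or a cluster. The counts above give the stated bound.

**Property (b).** We prove the following claim by induction from the leaves of the recursion tree. It refers to the current versions of the strings, which may have been modified. At the root it is (b).

> In a call with parameter $r$, let $A\in\mathcal A$, and let $Y$ be a prefix of $B\in\mathcal B$ with $d(A,Y)\le r/2$. Then this call or a descendant outputs a cluster that contains the indices of $A$ and $B$ and whose center has a prefix between $A$ and $Y$.

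If $A$ and $B$ lie in the same gap, apply the induction hypothesis to that gap call. Otherwise let $H$ be the first pivot met when moving from $A$ to $B$ in the sorted list. It may be $B$ itself. Then $A\in\mathcal A_H$, and the sorted order gives
$$p:=\mathrm{lcp}(A,B)=\min\{\mathrm{lcp}(A,H),\mathrm{lcp}(B,H)\}.$$

If $p\ge\min(|A|,|Y|)$, then the shorter of $A$ and $Y$ is a prefix of $H$. This string is trivially between $A$ and $Y$, so the cluster of $H$ works.

Otherwise, write $A=LaA_1$ and $Y=LbY_1$, where $|L|=p$ and $a\ne b$ are letters. Then $d(A,Y)>0$, so $r>0$. Say that $A$ *leaves* $H$ if $\mathrm{lcp}(A,H)=p$, and likewise for $B$. At least one of them leaves $H$. If one does not, its letter at index $p$ equals $H[p]$. Since $p<|Y|$, an edit of $B$ at $p$ is also an edit of its prefix $Y$.

We find an edit call that changes exactly one of $A$ and $Y$, by one edit of cost $\delta\ge1/2$, so that the resulting pair $(A',Y')$ satisfies
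$$d(A',Y')\le d(A,Y)-\delta. \tag{4}$$
By (D3), $d(A,Y)=d(aA_1,bY_1)$. So one of three cases holds. For the Hamming distance it is always the third.

*Case 1: $d(A,Y)=1+d(A_1,bY_1)$.* If $A$ leaves $H$, delete $a$ from $A$. Otherwise $H[p]=a$ and $B$ leaves $H$, so insert $a$ into $B$ at position $p$. Either way $\delta=1$ and the new distance is $d(A_1,bY_1)$.

*Case 2: $d(A,Y)=1+d(aA_1,Y_1)$.* This is symmetric to Case 1.

*Case 3: $d(A,Y)=d(a,b)+d(A_1,Y_1)$.* If only one string leaves $H$, replace its letter by $H[p]$. This removes the mismatch at cost $\delta=d(a,b)$. If both leave $H$, choose one whose letter is not $\star$ and replace that letter by $\star$. This costs $\delta=1/2$ and lowers the cost of the mismatch by $1/2$.

This proves (4). In particular, $d(A',Y')\le(r-1)/2$. The induction hypothesis gives a cluster containing both indices, and a prefix $Z$ of its center between $A'$ and $Y'$. By (D1) and (4),
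$$d(A,Z)+d(Z,Y)\le\delta+d(A',Z)+d(Z,Y')\le\delta+d(A',Y')\le d(A,Y).$$
This proves the claim and the lemma. ∎

Let $C_0$ be a set of positions of $P$, and let $D_0$ be a set of marked strings. A hit $(S,x,y)$ is *anchored* if some optimal alignment of $S$ with $P[x..y)$ passes through a point $(i,c)$ with $(S,i)\in D_0$ and $c\in C_0$.

**Lemma 6.** In $O^*(m+\lambda|D_0|+m^{2\eta}\lambda|C_0|)$ time one can construct groups that cover all anchored hits and satisfy
$$\sum|D|=O^*(|D_0|),\qquad \sum|C|=O^*(m^{2\eta}|C_0|).$$

*Proof.* Apply Lemma 5 twice, with $\mathcal A$ indexed by $D_0$ and $\mathcal B$ indexed by $C_0$.

* For the *right clusters*, use the strings $S[i..)$ and $P[c..\min(m,c+\lambda))$.
* For the *left clusters*, use the reversals of $S[..i)$ and $P[\max(0,c-\lambda)..c)$.

For a pair consisting of a left cluster and a right cluster, let $C\subseteq C_0$ and $D\subseteq D_0$ be the indices that lie in both. If $C$ and $D$ are nonempty, form a group with $q=\lambda$. To define its template, truncate or arbitrarily pad both centers to length $\lambda$. Let $G[0..\lambda)$ be the right center, and let $G[-\lambda..0)$ be the reversed left center.

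By Lemma 5(a), each element of $D_0$ lies in $O^*(1)$ pairs of clusters, and each element of $C_0$ lies in $O^*(m^{2\eta})$ pairs. We list these pairs element by element and radix sort the list by cluster numbers. This builds the groups within the stated bounds.

Now let $(S,x,y)$ be anchored at $(i,c)$. Then
$$d(S,P[x..y))=d(S[..i),P[x..c))+d(S[i..),P[c..y)).$$
Both summands are at most $k$, and $y-x<\lambda$. By Lemma 5(b), there are a left and a right cluster, each containing $(S,i)$ and $c$, whose centers provide:

* a string $Z_L$ between $S[..i)$ and $P[x..c)$;
* a string $Z_R$ between $S[i..)$ and $P[c..y)$.

Put $u=|Z_L|$ and $v=|Z_R|$. By (D1), $|u-i|\le k$ and $|v-(|S|-i)|\le k$. In particular $u,v<\lambda$. So in the corresponding group, $G[-u..0)=Z_L$ and $G[0..v)=Z_R$.

Thus $(S,i)$ generates a rule $(u,v,e)$ with $e\le d(S[..i),Z_L)+d(S[i..),Z_R)\le k$. The route through $c$ with this rule and $(u',v')=(u,v)$ costs at most $d(S,P[x..y))$. ∎

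## 6. Choosing the anchors

### 6.1 Following a period

Let $Q$ be a nonempty *unbordered* string of length $q$. This means that $Q$ has no period smaller than $q$, so two occurrences of $Q$ in a string never overlap.

A position $p$ of a string $W$ is:

* *right-critical* for $Q$ if $W[..p)$ ends with $Q$ and $W[p..)$ does not start with $Q^\kappa$;
* *left-critical* for $Q$ if $W[p..)$ starts with $Q$ and $W[..p)$ does not end with $Q^\kappa$.

The next two lemmas concern right-critical positions of strings over $\Sigma$. Their mirror images for left-critical positions follow by reversing all strings. Put $K=(2k+1)(k+2)$.

**Lemma 7.** If $W[p..p')$ is within distance $k$ of a power of $Q$, then $[p..p']$ contains at most $K$ right-critical positions of $W$.

*Proof.* The case $p=p'$ is trivial. Otherwise, an optimal alignment splits $W[p..p')$ into at most $2k+1$ pieces, each a single letter or a fragment of a power of $Q$.

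Consider a piece $W[a..b)$ and a right-critical position $r\in[a..b]$. Suppose $a+q\le r\le b-\kappa q$. Then the piece is not a single letter, so $W[r-q..r+\kappa q)$ has period $q$. This fragment starts with $Q$, so it equals $Q^{\kappa+1}$. That contradicts criticality.

Hence $r\in[a..a+q)\cup(b-\kappa q..b]$. Right-critical positions are ends of occurrences of $Q$, so they are at least $q$ apart. Each piece therefore accounts for at most $1+\kappa=k+2$ of them. ∎

**Lemma 8.** Let $\pi$ be an alignment of $S$ with $P[x..y)$ of cost at most $k$. Let $(i,j)$ be a point of $\pi$ such that $S[..i)$ and $P[..j)$ both end with $Q$. Then at least one of the following holds.

* **(i)** At or after $(i,j)$, the alignment passes through a point $(i^*,j^*)$ with $i^*$ right-critical in $S$ and $j^*$ right-critical in $P$. Moreover, each of $S[i..i^*)$ and $P[j..j^*)$ is within distance $k$ of a power of $Q$.
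* **(ii)** There is a prefix $Z$ of a power of $Q$ such that $d(S[i..),Z)+d(Z,P[j..y))$ is at most the cost of $\pi$ after $(i,j)$.

*Proof.* Call a point $(i',j')$ of $\pi$, at or after $(i,j)$, *good* if $S[..i')$ and $P[..j')$ both end with $Q$ and, for some $t\ge0$,
$$d(S[i..i'),Q^t)+d(Q^t,P[j..j'))\le\text{cost of $\pi$ from $(i,j)$ to $(i',j')$}.$$
The point $(i,j)$ is good with $t=0$. Let $(i^*,j^*)$ be the last good point, and let $t$ be its exponent.

If $P[j^*..y)$ is a prefix of a power of $Q$, then (ii) holds with $Z=Q^tP[j^*..y)$, by (D2). Assume it is not. We show that $i^*$ and $j^*$ are both right-critical, which gives (i).

Suppose $S[i^*..)$ starts with $Q^\kappa$. By (D4), one of these $\kappa$ copies of $Q$ is matched exactly. Let $(i',j')$ be the point at the end of that match. Then $S[..i')$ and $P[..j')$ both end with $Q$, and $S[i^*..i')=Q^s$ for some $s\ge1$. Consequently $d(Q^s,P[j^*..j'))$ is at most the cost of $\pi$ from $(i^*,j^*)$ to $(i',j')$. By (D2), the later point $(i',j')$ is good with exponent $t+s$, a contradiction.

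Suppose instead that $P[j^*..)$ starts with $Q^\kappa$. Since $P[j^*..y)$ is not a prefix of a power of $Q$, all $\kappa$ copies lie inside $P[j^*..y)$. The same argument, with the two strings exchanged, gives a contradiction. ∎

### 6.2 Proof of Proposition 4

First suppose $\ell<9\kappa$. Let $C_0=[0..m]$ and $D_0=\{(S,0):S\in\mathcal S\}$. Every hit is anchored at the first point of its alignment. Since $\lambda=O(\kappa)$, Lemma 6 proves the proposition.

Now suppose $\ell\ge9\kappa$. Put $\tau=\lfloor\ell/(3\kappa)\rfloor\ge3$, so that $\lambda=O(\ell)=O(\kappa\tau)$.

**Blocks, windows and seeds.** The *blocks* of $S\in\mathcal S$ are the $\kappa$ disjoint fragments $S[3\tau t..3\tau t+3\tau-1)$ for $0\le t\le k$. The *windows* of $P$ are the fragments $P[t\tau..(t+1)\tau)$ for $t\ge0$ with $(t+1)\tau\le m$.

A block or window is *periodic* if its smallest period $q$ is at most $\tau/3$. Its *root* $Q$ is the lexicographically least rotation of its length-$q$ prefix. That prefix is primitive, so $Q$ is a Lyndon word and hence unbordered. The root occurs in the block or window, and consecutive occurrences there are exactly $q$ apart.

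Each periodic block or window gives one *seed*.

* A periodic block of $S$ with root $Q$ gives the seed $(Q,i)$ of $S$, where $i$ is the position at which the first occurrence of $Q$ in the block **starts**.
* A periodic window with root $Q$ gives the seed $(Q,c)$ of $P$, where $c$ is the position at which the first occurrence of $Q$ in the window **ends**.

There are at most $m/\tau$ seeds of $P$ and at most $\kappa M/\ell$ seeds of strings in $\mathcal S$. Smallest periods and least rotations can be computed in linear time, so all seeds are found in $O(m+M)$ time.

**Periodic groups.** Radix sort the seeds by root. For each root $Q$ that has seeds both in $P$ and in $\mathcal S$, form a group as follows.

* Its integer is $q=|Q|$. Its template has period $q$ and satisfies $G[0..q)=Q$.
* $C$ contains $c$ for each seed $(Q,c)$ of $P$.
* $D$ contains $(S,i)$ for each seed $(Q,i)$ of a string $S$.

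These groups satisfy $\sum\lambda|C|=O^*(m)$ and $\sum\lambda|D|=O^*(M)$. They are built in $O^*(m+M)$ time.

**Synchronizing anchors.** Let $X$ be the concatenation of the strings of $\mathcal S$. Apply Fact A to
$$R=P^{\lceil M/m\rceil}X^{\lceil m/M\rceil},\qquad 3\tau\le|R|\le2(m+M).$$
Let $W$ be $P$ or a string of $\mathcal S$. Declare a position $p\le|W|-2\tau$ of $W$ an *anchor* if the corresponding position in the first copy of $W$ in this concatenation belongs to $\mathsf{Sync}$. By consistency, the same then holds in every copy of $W$.

There are at least $|R|/(4m)$ copies of $P$ and at least $|R|/(4M)$ copies of $X$. Since $|\mathsf{Sync}|=O(|R|/\tau)$, we obtain $O(m/\tau)$ anchors in $P$ and $O(M/\tau)$ anchors in $\mathcal S$.

**Critical anchors.** For each seed $(Q,p)$ of such a string $W$, also declare the following positions anchors:

* the $K$ smallest positions in $[p..p+\lambda]$ that are right-critical for $Q$;
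* the $K$ largest positions in $[p-\lambda..p]$ that are left-critical for $Q$.

If there are fewer than $K$, take all of them. Since $\kappa|Q|\le\ell$, these positions are found in $O(\lambda)$ time per seed by searching for $Q$ and $Q^\kappa$ in a fragment of length $O(\lambda)$.

Let $C_0$ be the set of all anchors of $P$. Let $D_0$ be the set of pairs $(S,i)$ with $i$ an anchor of $S$. Then $\lambda|C_0|=O^*(m)$ and $\lambda|D_0|=O^*(M)$. We output the periodic groups together with the groups of Lemma 6 for $C_0$ and $D_0$. The size and time bounds of the proposition hold.

**Every hit is covered.** Let $(S,x,y)$ be a hit, with optimal alignment $\pi$. By (D4), some block of $S$ is matched exactly to a fragment of $P$.

*Case 1: the block is not periodic.* By density, one of its first $\tau$ positions is synchronizing. The $2\tau$ letters following that position lie inside the block. By consistency, the corresponding position of $P$ is synchronizing too. Both are anchors and $\pi$ passes through the pair, so the hit is anchored.

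*Case 2: the block is periodic.* Let $(Q,i)$ be its seed, and let $q=|Q|$. The matching fragment of $P$ has length $3\tau-1$, so it contains a window. This window has period $q$ and length at least $3q$, so it contains $Q$. As $Q$ is unbordered, the window has no smaller period. Its root is therefore $Q$. Let $(Q,c)$ be its seed.

Let $(i,j)$ and $(i^+,c)$ be the points of $\pi$ in the exactly matched stretch that correspond to the two seeds. Position $i$ starts the first occurrence of $Q$ in the block, and $i^+$ ends an occurrence in the block. Hence
$$S[i..i^+)=P[j..c)=Q^t\quad\text{for some }t\ge1. \tag{5}$$
Apply Lemma 8 at $(i^+,c)$, and apply its mirror image at $(i,j)$.

Suppose the application at $(i^+,c)$ gives outcome (i), with point $(i^*,j^*)$. By (5), each of $S[i..i^*)$ and $P[c..j^*)$ is within distance $k$ of a power of $Q$. Both are shorter than $\lambda$. By Lemma 7, $i^*$ is a critical anchor of the seed $(Q,i)$, and $j^*$ is a critical anchor of the seed $(Q,c)$. So the hit is anchored.

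If the mirror application gives outcome (i), the same argument applies to $S[i^*..i)$ and $P[j^*..c)$. Again the hit is anchored.

Otherwise both applications give outcome (ii). We obtain a suffix $Z_L$ of a power of $Q$ and a prefix $Z_R$ of a power of $Q$ with
$$d(S[..i),Z_L)+d(Z_L,P[x..j))+d(S[i^+..),Z_R)+d(Z_R,P[c..y))\le d(S,P[x..y)). \tag{6}$$
Put $Z=Z_LQ^tZ_R$. By (5) and (6),
$$e:=d(S,Z)\le d(S[..i),Z_L)+d(S[i^+..),Z_R)\le k. \tag{7}$$
In particular $|Z|<\lambda$. In the periodic group of $Q$, take
$$(u,v)=(|Z_L|,\ tq+|Z_R|),\qquad (u',v')=(|Z_L|+tq,\ |Z_R|).$$
Then $(u,v)\sim(u',v')$, and
$$G[-u..v)=Z,\qquad G[-u'..0)=Z_LQ^t,\qquad G[0..v')=Z_R.$$
By (D1) and (6), we have $|u-i|\le k$ and $|v-(|S|-i)|\le k$. So $(S,i)$ generates the rule $(u,v,e)$. The route through $c$ with this rule and the pair $(u',v')$ costs
$$d(P[x..j)\,Q^t,\ Z_LQ^t)+e+d(Z_R,P[c..y)).$$
The first term is at most $d(P[x..j),Z_L)$. By (7) and (6), the total is at most $d(S,P[x..y))$. So the periodic group of $Q$ covers the hit.

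Every hit is thus covered, either by a group from Lemma 6 or by a periodic group. This proves Proposition 4, and with it Theorems 2 and 1. ∎
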